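\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\title{Particle Creation at a Space-Time Singularity on the Full Fock Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Kil}{\mathscr{K}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\vomega}{\boldsymbol{\omega}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

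\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Henheik, Poudyal, and Tumulka showed that an interior-boundary condition at the naked Reissner-Nordstr\"om singularity defines a self-adjoint Dirac Hamiltonian with particle creation. Their model contains at most one particle, emitted into a single partial wave. We remove both restrictions. We prove self-adjointness, on an explicit domain in the full Fock space, for fermions and for bosons, for sources with internal degrees of freedom, and at any coupling strength. The angular profile of the emission can be any square-integrable function if the underlying reflecting boundary condition is elliptic, as in the MIT bag model. For general reflecting conditions, Sobolev regularity $H^{3/2}$ suffices, and this exponent is optimal. We further prove that the dynamics is local and that it is the limit of cut-off dynamics without any counterterm.

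\bigskip
\noindent{\bf Key words:} Reissner-Nordstr\"om space-time; interior-boundary condition; particle creation; Fock space; self-adjointness; interaction locality.
\end{abstract}

\section{Introduction}

The creation operator of a point source is not an operator on Fock space, so a Hamiltonian containing it has at first no mathematical meaning. An \emph{interior-boundary condition} (IBC) \cite{TT15} replaces this operator by a condition on the wave function: the boundary values of the $n$-particle sector at the source are tied to the $(n-1)$-particle sector. For non-relativistic bosons, this gives a self-adjoint Hamiltonian on the full Fock space \cite{LSTT}. For free Dirac particles in three-dimensional flat space, the method fails \cite{HT20}.

Tumulka \cite{timelike} proposed to include the gravitational field of the source and to impose the IBC at the resulting singularity. The field of a source of mass $M\geq0$ and charge $Q\neq0$ is the Reissner-Nordstr\"om metric
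\be
\D s^2=A^2\,\D t^2-A^{-2}\,\D r^2-r^2\,\D\vomega^2,\qquad A^2=1-\frac{2M}{r}+\frac{Q^2}{r^2}\,.
\ee
We consider the static region $0<r<r_{\max}$ next to the singularity. In the super-critical case $|Q|>M$ we take $r_{\max}=\infty$, and this region is the whole space-time. Otherwise, $r_{\max}$ is the smallest zero of $A^2$.

For $|Q|>M$, Henheik, Poudyal, and Tumulka \cite[Theorem~1]{HPT} constructed a self-adjoint IBC Hamiltonian on the sum of the $0$- and $1$-particle sectors, with one partial wave coupled to the vacuum. They pointed out that the truncation is non-local, since a particle that has traveled far away prevents a second emission. They expected that the model extends to the full Fock space and is local there \cite[Section~2.5 and Remark~4]{HPT}. We prove both statements, for a considerably larger class of models.

\subsection{Description of the Main Results}

\subsubsection{The Hamiltonian on the Full Fock Space}

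Theorem~\ref{thm:main} provides the self-adjoint Hamiltonian for an unlimited number of fermions or bosons. Its domain and its action are given by boundary values of the wave function, as in \cite{HPT}. The source may have finitely many internal states, with coupling matrices that need not commute, and infinitely many partial waves may be coupled. Proposition~\ref{prop:sharp} shows that our regularity assumption on the emission profile cannot be lowered on the Sobolev scale. For the boundary condition of \cite{HPT} and massless neutral particles, it is necessary and sufficient.

\subsubsection{Locality and Ultraviolet Finiteness}

Theorem~\ref{thm:local} shows that spacelike separated observables commute, including those of the source, and that the expected particle number stays finite. Theorem~\ref{thm:cutoff} identifies the Hamiltonian as the limit of Hamiltonians with an ultraviolet (UV) cut-off. In contrast to the non-relativistic case \cite{LSTT}, no self-energy has to be subtracted.

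\subsection{Structure of the Paper}

Section~\ref{sec:back} discusses earlier work and sets up the Dirac operator. Section~\ref{sec:results} states the results. Section~\ref{sec:prep} contains the one-particle estimates, Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:further} the remaining proofs. Section~\ref{sec:concl} lists what is left open.

\section{Motivation and Background}\label{sec:back}

\subsection{Self-adjointness on Fock Space}

Besides \cite{HPT,HT20}, the closest results on IBCs for the Dirac equation are those of Schmidt, Teufel, and Tumulka \cite{STT}, for two sectors and a regular boundary surface in flat space, and of Lienert and Nickel \cite{LN}, for a bounded number of particles in one space dimension. The full Fock space constructions of \cite{LSTT,LS19,LL23} use that the one-particle Hamiltonian is bounded from below. For Dirac particles this is false. A state of small total energy can contain particles of arbitrarily large energies of both signs, and the energy does not control the particle number.

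Our substitute for positivity is a bound on boundary values that is \emph{uniform in the energy} (Lemmas~\ref{lem:radial} and~\ref{lem:trace}). Such bounds are familiar from hyperbolic boundary value problems \cite{Kreiss} and from Kato's theory of smooth operators \cite{Kato}. Here they have to be proved at a curvature singularity, for all partial waves at once. With them, we treat finitely many sectors by the factorization method of Lampart and Schmidt \cite{LS19}; see \cite{Pos20,BL21} for abstract versions. We then remove the truncation by estimating the probability flux between sectors, in the manner of Carleman's criterion for Jacobi matrices.

Fields whose energy is unbounded in both directions also occur in the theory of quantum noise. Chebotarev \cite{Che97} and Gregoratti \cite{Gre01} described the generator of a quantum stochastic evolution by what is, in effect, an IBC for bosons on a line with one-particle Hamiltonian $\I\partial_x$. Trivedi \cite{Tri22} constructed bosonic dynamics by removing a cut-off, for memory kernels that are tempered Radon measures. We do not use these results.

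\subsection{The Dirac Operator in Partial Waves}

We recall the reduction of \cite{CP82} in the conventions of \cite[Section~4]{HPT}. The emitted particles have mass $m\geq0$ and charge $q\in\RRR$. The tortoise coordinate $R=\int_0^rA^{-2}\,\D r$ ranges over $(0,\infty)$. Set $\Sigma=(0,\infty)\times\SSS^2$. Multiplying the Dirac wave function by $rA^{1/2}$, which is asymptotic to $|Q|^{1/2}r^{1/2}$ as $r\to0$, turns the one-particle space into
\be
\fh=L^2\bigl((0,\infty),\D R;\Kil\bigr),\qquad \Kil=L^2(\SSS^2,\CCC^4)\,.
\ee
Inner products are linear in the second argument. The spinor harmonics $\Phi_\nu^\pm$ form an orthonormal basis of $\Kil$. The label $\nu$ consists of $\kappa\in\mathbb Z\setminus\{0\}$ and a magnetic quantum number with $2|\kappa|$ possible values. We write $v_\nu=(v_{\nu+},v_{\nu-})\in\CCC^2$ for the coefficients of $v$, and define $H^s$ by $\|v\|_{H^s}^2=\sum_\nu|\kappa|^{2s}|v_\nu|^2$.

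In each partial wave, $\beta=\sigma_3$, the radial Dirac matrix $\alpha:=\alpha^1$ is $\sigma_2$, and the Dirac Hamiltonian acts as
\be
\tau_\kappa=-\I\sigma_2\partial_R+\kappa u\,\sigma_1+W,\qquad u=\frac Ar,\qquad W=\frac{qQ}r+mA\,\sigma_3\,.
\ee
Since $r^3\sim3Q^2R$ and $\partial_R=A^2\partial_r$, there is $R_*\in(0,1]$ such that, on $(0,2R_*]$,
\be\label{coeff}
u\asymp R^{-2/3},\quad -u'\asymp R^{-5/3},\quad |u''|\leq CR^{-8/3},\quad |W|\leq CR^{-1/3}.
\ee
Here $\asymp$ means that the ratio lies between two positive constants.

Let $C_c^\infty$ denote the smooth spinor fields of compact support in $\Sigma$, and let $\tau$ be the adjoint of the Dirac Hamiltonian on $C_c^\infty$. It is the direct sum of the maximal realizations of the $\tau_\kappa$. Each $\tau_\kappa$ is regular at $0$ by \eqref{coeff} and in the limit point case at $\infty$ \cite{CP82,Wei87}. So every $\phi\in D(\tau)$ has boundary values $\phi(0)=(\phi_\nu(0))_\nu$, and
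\be\label{Green}
[f,\phi]:=\langle f,\tau\phi\rangle-\langle\tau f,\phi\rangle=\I\sum_\nu f_\nu(0)^\dagger\sigma_2\,\phi_\nu(0)\qquad(f,\phi\in D(\tau)).
\ee
The graph closure of $C_c^\infty$ is $D_{\min}=\{\phi\in D(\tau):\phi(0)=0\}$. In general $\phi(0)\notin\Kil$, and pairings with $\phi(0)$ are understood as sums over $\nu$.

\subsection{Reflecting Boundary Conditions}

Let $P$ be an orthogonal projection in $\Kil$ with $\alpha P\alpha=1-P$. By \eqref{Green}, $\tau$ is symmetric on
\[
D_P=\{\phi\in D(\tau):\phi(0)\in\Kil,\ P\phi(0)=0\}.
\]
We call $P$ \emph{reflecting} if $\tau$ is essentially self-adjoint on $D_P$, and then denote the closure by $h$. For $\phi\in D(\tau)$ and $v\in\operatorname{ran}P$, the inhomogeneous condition $P\phi(0)=v$ means that
\be\label{weakBC}
[f,\phi]=\I\langle f(0),\alpha v\rangle\qquad\text{for all }f\in D_P.
\ee
This holds whenever $\phi(0)\in\Kil$ and $P\phi(0)=v$ literally. Two solutions of \eqref{weakBC} differ by an element of $D(h)$. There are two main classes of examples.

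First, $P$ is reflecting if it preserves the subspaces of fixed $|\kappa|$, in particular if it is rotation invariant. Indeed, it then imposes a self-adjoint boundary condition on each of a family of finite systems of ODEs, and \eqref{weakBC} says that $P\phi(0)=v$ in each of these subspaces. The choice in \cite{HPT} is
\[
P_\beta=\tfrac12(1-\beta).
\]

Second, let $\Pi$ be the projection that keeps $v_{\nu-}$ for $\kappa>0$ and $v_{\nu+}$ for $\kappa<0$. In analogy with regular boundaries \cite{BB12}, we call $P$ \emph{elliptic} if
\be\label{elliptic}
\|v\|\leq C\bigl(\|Pv\|+\|\Pi v\|+\|v\|_{H^{-3/2}}\bigr)\qquad(v\in\Kil).
\ee
By Lemma~\ref{lem:elliptic} below, such a $P$ is reflecting, and \eqref{weakBC} is equivalent to the literal condition. Examples are the conditions $\phi_{\nu+}(0)\sin\theta+\phi_{\nu-}(0)\cos\theta=0$ with fixed $\theta$ and $\sin2\theta\neq0$. They include the MIT bag conditions $P=\frac12(1\pm\I\gamma^1)=\frac12(1\pm\sigma_1)$.

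\section{Main Results}\label{sec:results}

\subsection{IBC Hamiltonian on the Full Fock Space}

Fix a reflecting $P$. Write $v_>$ for the part of $v\in\Kil$ with $\kappa>0$. The space of allowed emission profiles is
\be
\sG_P=\begin{cases}
\ker P&\text{if $P$ is elliptic,}\\
\{v\in\ker P:v_>\in H^{3/2}\}&\text{if }P=P_\beta,\\
\ker P\cap H^{3/2}&\text{for every other reflecting $P$.}
\end{cases}
\ee
The source has a finite-dimensional Hilbert space $\sE$ and a Hamiltonian $E=E^*$ on $\sE$. The coupling is
\[
g=\sum_{j=1}^dg_j\otimes B_j,\qquad g_j\in\sG_P,\quad B_j\in\operatorname{End}(\sE).
\]
Let $\varepsilon=1$ for bosons and $\varepsilon=-1$ for fermions, and let $S_\varepsilon$ be the corresponding (anti-)symmetrizer. The Hilbert space is
\be
\Hil=\bigoplus_{n=0}^\infty\Hil^{(n)},\qquad\Hil^{(n)}=(S_\varepsilon\fh^{\otimes n})\otimes\sE.
\ee
Let $L$ be the sum of the Dirac differential expressions of all particles, with $L=0$ for $n=0$. The IBC and the Hamiltonian are
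\begin{subequations}
\begin{align}
\sqrt n\,P\,\Psi^{(n)}\big|_{R_1=0}&=-\I\sum_j\alpha g_j\otimes B_j\Psi^{(n-1)},\label{IBC}\\
(H\Psi)^{(n)}&=(L+E)\Psi^{(n)}+a\Psi^{(n+1)},\label{Hact}\\
a\Psi^{(n)}&=\sqrt n\sum_jB_j^*\int_{\SSS^2}\D^2\vomega_1\,g_j(\vomega_1)^\dagger\,\Psi^{(n)}\big|_{R_1=0}\,,\label{aformal}
\end{align}
\end{subequations}
where $(R_1,\vomega_1)$ is the position of the first particle.

We make the boundary values precise by smearing the other variables. Let $\sT_n$ be the algebraic tensor product of $n$ copies of $C_c^\infty$ and $\sE$. We write $L\psi\in L^2$ if there is a vector $L\psi$ with $\langle F,L\psi\rangle=\langle LF,\psi\rangle$ for all $F\in\sT_n$. For $F\in\sT_{n-1}$, define $\psi_F\in\fh$ by $\langle f,\psi_F\rangle=\langle f\otimes F,\psi\rangle$. If $L\psi\in L^2$, then $\psi_F\in D(\tau)$ and $\tau\psi_F=(L\psi)_F-\psi_{LF}$. We call $(\psi,\chi)\in\Hil^{(n)}\times\Hil^{(n-1)}$ an \emph{IBC pair} if $L\psi\in L^2$ and, in the sense of \eqref{weakBC},
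\be\label{IBCprecise}
\sqrt n\,P\psi_F(0)=-\I\sum_j\alpha g_j\,\langle F,B_j\chi\rangle\qquad(F\in\sT_{n-1}).
\ee
Likewise, \eqref{aformal} means that
\be\label{adef}
\langle F,a\psi\rangle=\sqrt n\sum_j\ell_j(\psi_{B_jF}),\qquad\ell_j(\phi):=\langle g_j,\phi(0)\rangle.
\ee

\begin{theorem}[IBC Hamiltonian on the full Fock space]\label{thm:main}
For every choice of $Q\neq0$, $M$, $q$, $m$, $P$, $\sE$, $E$, $g$, and $\varepsilon$ as above, the following hold.
\begin{enumerate}
\item For every IBC pair $(\psi,\chi)$, the partial wave sums in \eqref{adef} converge absolutely and define a vector $a\psi\in\Hil^{(n-1)}$.
\item Let $D$ consist of all $\Psi\in\Hil$ such that $(\Psi^{(n)},\Psi^{(n-1)})$ is an IBC pair for every $n\geq1$, $\sum_n\|(H\Psi)^{(n)}\|^2<\infty$, and $\|a\Psi^{(n)}\|$ grows at most polynomially in $n$. Then $H$ is self-adjoint on $D$.
\item For every $N\geq1$, Eq.~\eqref{Hact} with the term $a\Psi^{(N+1)}$ omitted defines a self-adjoint operator $H_{\leq N}$ in $\Hil_{\leq N}=\bigoplus_{n\leq N}\Hil^{(n)}$. Its domain $D_{\leq N}$ consists of all $\Psi$ for which $(\Psi^{(n)},\Psi^{(n-1)})$ is an IBC pair for $1\leq n\leq N$.
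\item With $H_{\leq N}$ extended by zero, $\E^{-\I tH_{\leq N}}\to\E^{-\I tH}$ strongly as $N\to\infty$.
\item If $g\neq0$, particles are created at every level: no $\Hil_{\leq n}$, $n\geq0$, is invariant under the group $\E^{-\I tH}$.
\end{enumerate}
\end{theorem}

For elliptic $P$, the theorem covers every square-integrable profile. The next result shows that the restriction in the other cases cannot be dropped.

\begin{prop}[Sharpness]\label{prop:sharp}
Let $P=P_\beta$ and $\sE=\CCC$, and let $g\in\ker P$ be arbitrary.
\begin{enumerate}
\item If item 1 of Theorem~\ref{thm:main} holds for $n=2$, then $\sup_{\nu:\,\kappa>0}\kappa^{3/2}|g_\nu|<\infty$. Hence, for all $q$ and $m$, the theorem becomes false if $H^{3/2}$ is replaced by $H^s$ with $s<3/2$.
\item Suppose $qQ+m|Q|=0$, for example $q=m=0$. If $g\notin\sG_P$, then the IBC for $n=1$ forces $\Psi^{(0)}=0$. So in this case a self-adjoint IBC Hamiltonian exists if and only if $g\in\sG_P$.
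\item For all $q$ and $m$, there is $\phi\in D(h)$ with $\phi(0)\notin\Kil$.
\end{enumerate}
\end{prop}

\begin{remark}[Comparison to \cite{HPT}]
The operator of \cite[Theorem~1]{HPT} is $H_{\leq1}$ for $P=P_\beta$, $\sE=\CCC$, $E=0$, and $g$ a multiple of one $\Phi^+_\nu$; note that $-\I\alpha\Phi_\nu^+=\Phi_\nu^-$. Item 1 of that theorem asserts a boundary value in $L^2(\SSS^2,\CCC^4)$ for every element of the domain. By Proposition~\ref{prop:sharp}(3), the expansion stated there has to be read in each partial wave separately. This does not affect the self-adjointness proved in \cite{HPT}.
\end{remark}

\begin{remark}[Comparison to \cite{STT,timelike}]
The non-rigorous model of \cite{timelike} applies the IBCs of \cite{STT} to bosons at the singularity. Transferred to our setting, the IBC of \cite[Section~2]{STT} is
\[
\sqrt n\,(\gamma^1-\I)\Psi^{(n)}\big|_{R_1=0}=-\I(\gamma^1-\I)\alpha\varphi\otimes\Psi^{(n-1)},
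\]
where $\varphi$ is a spinor field with $\langle\varphi,\alpha\varphi\rangle=0$, and the annihilation term is \eqref{aformal} with $\varphi$ in place of $g$. This is the case $P=\frac12(1+\I\gamma^1)$, $g=(1-P)\varphi$, $E=-\I\langle P\varphi,\alpha g\rangle$ of our model. The constant $E$ is real because $2\Re\langle P\varphi,\alpha g\rangle=\langle\varphi,\alpha\varphi\rangle=0$. So every such IBC with $\varphi\in L^2$ gives a self-adjoint Hamiltonian on the full Fock space. This includes fields with constant components in the spherical spin frame, which are discontinuous as sections.
\end{remark}

\begin{remark}[Rotational symmetry]
A spinless source breaks rotational symmetry \cite{HT20,HPT}, but internal states can restore it. Let $\Phi_\uparrow,\Phi_\downarrow$ be the two $\Phi_\nu^+$ with $\kappa=-1$. Let $\sE$ be spanned by a scalar $e_0$ and a doublet $e_\uparrow,e_\downarrow$ that transforms like $\Phi_\uparrow,\Phi_\downarrow$. Then
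\[
ge_\uparrow=\Phi_\uparrow\otimes e_0,\quad ge_\downarrow=\Phi_\downarrow\otimes e_0,\quad ge_0=\Phi_\uparrow\otimes e_\downarrow-\Phi_\downarrow\otimes e_\uparrow
\]
is $SU(2)$-equivariant. For $P=P_\beta$ and $E=0$, the Hamiltonian $H$ is therefore rotation invariant.
\end{remark}

\subsection{Locality and Ultraviolet Finiteness}

Light travel times are measured by the distance $\operatorname{dist}$ of the optical metric $\D R^2+u^{-2}\D\vomega^2$. Its completion $\overline\Sigma$ adds a single point $o$, the source, and $\operatorname{dist}(\cdot,o)=R$.

Let $c(f)$ be the usual annihilation operator and $\cN$ the number operator. For a compact set $O\subset\overline\Sigma$, we define the von Neumann algebra $\fA(O)$ of local observables. If $o\notin O$, it is generated by the Weyl operators (for bosons) or the even polynomials in $c(f),c(f)^*$ (for fermions), with $f\in\fh$ vanishing outside $O$. If $o\in O$, we add $\operatorname{End}(\sE)$ and, for fermions, the odd polynomials. The algebras of disjoint sets commute.

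\begin{theorem}[Locality and particle number]\label{thm:local}
In the setting of Theorem~\ref{thm:main}:
\begin{enumerate}
\item If $X_1\in\fA(O_1)$, $X_2\in\fA(O_2)$, and $|t|<\operatorname{dist}(O_1,O_2)$, then $\E^{\I tH}X_1\E^{-\I tH}$ commutes with $X_2$.
\item There is a constant $C$ such that, for all $\Psi\in D(\cN^{1/2})$ and $t\in\RRR$,
\be\label{number}
\|\cN^{1/2}\E^{-\I tH}\Psi\|\leq\|\cN^{1/2}\Psi\|+C\sqrt{|t|+t^2}\,\|\Psi\|.
\ee
\end{enumerate}
\end{theorem}

To introduce a UV cut-off, set $\Theta_\Lambda=(1+h^2/\Lambda^2)^{-1/2}$. By Lemma~\ref{lem:trace} below, $\ell_j\Theta_\Lambda=\langle v_j^\Lambda,\cdot\,\rangle$ for some $v_j^\Lambda\in\fh$. Let $H^\Lambda$ be the closure of
\be
H^{\mathrm{free}}+E+\sum_j\bigl(B_j^*\,c(v_j^\Lambda)+B_j\,c(v_j^\Lambda)^*\bigr)
\ee
on the finite-particle vectors in the domain of $H^{\mathrm{free}}$, the second quantization of $h$.

\begin{theorem}[Removal of the cut-off]\label{thm:cutoff}
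The operators $H^\Lambda$ are self-adjoint, and $\E^{-\I tH^\Lambda}\to\E^{-\I tH}$ strongly as $\Lambda\to\infty$.
\end{theorem}

\section{Preparation of Proofs: Boundary Values at the Singularity}\label{sec:prep}

For $\lambda\in\RRR$, write
\[
\|\phi\|_\lambda=\|\phi\|+\|(\tau-\lambda)\phi\|.
\]
Constants may depend on the parameters of the model. Unless indicated, they do not depend on $\lambda$, $\kappa$, or the particle number. We fix a smooth function $0\leq\zeta\leq1$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$, and set $\zeta_\rho(R)=\zeta(R/\rho)$.

\subsection{Estimates in One Partial Wave}

\begin{lemma}[Uniform radial estimates]\label{lem:radial}
If $R_*$ is small enough, then for all $\kappa$, all $\lambda\in\RRR$, all $\delta>0$, and all $\phi$ in the maximal domain of $\tau_\kappa$,
\begin{subequations}
\begin{align}
|\phi(0)|^2&\leq C\bigl(|\kappa|^3\|\phi\|^2+\|\phi\|\,\|(\tau-\lambda)\phi\|\bigr),\label{rad1}\\
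\sup_{R\leq R_*}|\phi(R)|&\leq C\bigl(|\phi(0)|+\|\phi\|+\|\tau\phi\|\bigr),\label{rad2}\\
|\Pi\phi(0)|&\leq\delta|\phi(0)|+C_\delta\|\phi\|_\lambda.\label{rad3}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Conjugation by $\sigma_2$ exchanges the two components, reverses the sign of $\kappa$, and preserves \eqref{coeff}. So we may assume $\kappa>0$. Put $w=\kappa u$, $f=(\tau-\lambda)\phi$, and $\tilde f=f-W\phi$. Then
\be\label{ODE}
\phi_+'=-w\phi_++\lambda\phi_-+\tilde f_-,\qquad\phi_-'=w\phi_--\lambda\phi_+-\tilde f_+.
\ee
Since $R^{-1/3}$ is square-integrable near $0$,
\be\label{ftilde}
\int_0^{2R_*}|\tilde f|\,\D R\leq C\|\phi\|_\lambda.
\ee
The functions $s_0=|\phi|^2$, $s_1=\phi^\dagger\sigma_1\phi$, and $s_3=\phi^\dagger\sigma_3\phi$ satisfy $|s_1|,|s_3|\leq s_0$ and
\be\label{stokes}
s_0'\doteq-2ws_3,\qquad s_1'\doteq-2\lambda s_3,\qquad s_3'\doteq-2ws_0+2\lambda s_1.
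\ee
Here $\doteq$ allows an error of size at most $CR^{-1/3}s_0+2|\phi||f|$.

\emph{Proof of \eqref{rad1} and \eqref{rad2}.} For $X>0$, the integral of $w$ over $[0,\min\{X\kappa^{-3},2R_*\}]$ is at most $CX^{1/3}$. By Gronwall's inequality, any two points $R,R'$ of this interval satisfy
\be\label{gronwall}
s_0(R)\leq C_X\bigl(s_0(R')+\|\phi\|\|f\|\bigr).
\ee
Taking $R=0$ and averaging over $R'\in[0,R_*\kappa^{-3}]$ gives \eqref{rad1}. For $\lambda=0$, \eqref{ODE} gives $|\phi_+|'\leq|\tilde f|$ and $|\phi_-|'\geq-|\tilde f|$ almost everywhere. Integrate the first inequality from $0$ to $R$. Integrate the second from $R$ to $R'$ and average over $R'\in[R_*,2R_*]$. With \eqref{ftilde}, this gives \eqref{rad2}.

\emph{An almost monotone quantity.} Define
\[
Y=\lambda^2s_0-\lambda ws_1+\tfrac12w's_3.
\]
If the errors in \eqref{stokes} are omitted, all terms of $Y'$ containing $\lambda$ cancel, leaving $-ww's_0+\frac12w''s_3$. By \eqref{coeff}, there is a constant $X_0$ such that on $X_0\kappa^{-3}\leq R\leq2R_*$ we have $|w'|\leq w^2$, $|w''|\leq w|w'|$, and $w\leq C\kappa^3$. On this interval, therefore,
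\begin{gather}
(\tfrac12\lambda^2-w^2)s_0\leq Y\leq2(\lambda^2+w^2)s_0,\label{Ybound}\\
Y'\geq\tfrac12w|w'|s_0-C_1(\lambda^2+w^2)\bigl(R^{-1/3}s_0+|\phi||f|\bigr).\nonumber
\end{gather}
Inserting $\lambda^2s_0\leq2Y+2w^2s_0$ gives
\[
Y'+2C_1R^{-1/3}Y\geq\bigl(\tfrac12w|w'|-3C_1R^{-1/3}w^2\bigr)s_0-C(\lambda^2+\kappa^6)|\phi||f|.
\]
As $|w'|\asymp w/R$, we can decrease $R_*$, independently of $\kappa$ and $\lambda$, so that the coefficient of $s_0$ is at least $c\kappa^2R^{-7/3}$ with $c>0$. Multiply by $\exp(3C_1R^{2/3})$, integrate from $R_0$ to $R'$, and average over $R'\in[R_*,2R_*]$. For $X_0\kappa^{-3}\leq R_0\leq R_*$, we obtain
\be\label{morawetz}
\E^{3C_1R_0^{2/3}}Y(R_0)+c\int_{R_0}^{R_*}\kappa^2R^{-7/3}s_0\,\D R\leq C(\lambda^2+\kappa^6)\|\phi\|_\lambda^2.
\ee

\emph{Proof of \eqref{rad3}.} Let $0<\delta<1$. Choose $X\geq X_0$, depending on $\delta$, such that $w(X\kappa^{-3})\leq\delta\kappa^3/2$ whenever $X\kappa^{-3}\leq R_*$. The finitely many $\kappa$ with $X\kappa^{-3}>R_*$ are covered by \eqref{rad1}. For the others we distinguish two cases.

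If $|\lambda|\geq\delta\kappa^3$, take $R_0=X\kappa^{-3}$. Then $Y(R_0)\geq\lambda^2s_0(R_0)/4$ by \eqref{Ybound}. So \eqref{morawetz} and \eqref{gronwall} give $|\phi(0)|\leq C_\delta\|\phi\|_\lambda$.

If $|\lambda|<\delta\kappa^3$, take $R_0=X_0\kappa^{-3}$. Then $-Y(R_0)\leq C\kappa^6s_0(R_0)$. In the variable $x=\kappa^3R$, \eqref{morawetz} and \eqref{gronwall} give
\be\label{weighted}
\int_0^{\kappa^3R_*}(1+x)^{-7/3}s_0\,\D x\leq C\bigl(|\phi(0)|^2+\|\phi\|_\lambda^2\bigr),
\ee
with $C$ independent of $\delta$. Let $\eta(R)=\int_0^Ru$, so that $\kappa\eta\geq cx^{1/3}$. By \eqref{ODE}, $(\E^{-\kappa\eta}\phi_-)'=-\E^{-\kappa\eta}(\lambda\phi_++\tilde f_+)$. Integrate from $0$ to $R'$ and average over $R'\in[0,R_*]$. Using \eqref{ftilde}, the Cauchy-Schwarz inequality, and \eqref{weighted}, we find
\[
|\phi_-(0)|\leq C\|\phi\|_\lambda+\delta\int_0^{\kappa^3R_*}\E^{-cx^{1/3}}|\phi|\,\D x\leq C\|\phi\|_\lambda+C\delta|\phi(0)|.
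\]
Since $C$ is independent of $\delta$, this proves \eqref{rad3}.
\end{proof}

Summing \eqref{rad1} over the partial waves gives
\be\label{trace32}
\|\phi(0)\|_{H^{-3/2}}^2\leq C\|\phi\|\,\|\phi\|_\lambda\qquad(\phi\in D(\tau)).
\ee
Summing the square of \eqref{rad2} shows that $\|f(R)\|_\Kil$ is bounded near $R=0$ for each $f\in D_P$. For such $f$ we have $\zeta_\rho f\in D_P$, $f-\zeta_\rho f\in D_{\min}$, and
\be\label{cutest}
\|\zeta_\rho f\|=\mathcal O(\rho^{1/2}),\qquad\|h\zeta_\rho f\|=\mathcal O(\rho^{-1/2})\qquad(\rho\to0).
\ee

\subsection{The One-Particle Boundary Value Problem}

We write $v=v_\rout+v_\rin$ for the decomposition into the eigenspaces $\alpha=1$ and $\alpha=-1$. Note that $P\alpha+\alpha P=\alpha$.

\begin{lemma}[Elliptic conditions]\label{lem:elliptic}
Let $P$ be elliptic. Then $\tau$ is self-adjoint on $D_P$. Every solution of \eqref{weakBC} has $\phi(0)\in\Kil$, satisfies $P\phi(0)=v$ literally, and obeys
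\be\label{kreiss}
\|\phi(0)\|\leq C\bigl(\|P\phi(0)\|+\|\phi\|_\lambda\bigr)\qquad(\lambda\in\RRR).
\ee
\end{lemma}

\begin{proof}
For $\phi\in D(\tau)$ with $\phi(0)\in\Kil$, \eqref{kreiss} follows from \eqref{elliptic}, \eqref{trace32}, and \eqref{rad3} with small $\delta$.

Next we solve $P\phi(0)=v$ literally in $\ker(\tau-\I)$. In each partial wave this kernel is one-dimensional, and \eqref{Green} gives $2\|\phi\|^2=|\phi_\rout(0)|^2-|\phi_\rin(0)|^2$. Hence every $b\in\Kil_\rout$ determines $\phi\in\ker(\tau-\I)$ with $\phi(0)=b+Zb$, where $Z:\Kil_\rout\to\Kil_\rin$ is diagonal with entries of modulus less than $1$. The operator $2P-1$ restricts to a unitary $U:\Kil_\rin\to\Kil_\rout$. An element of $\operatorname{ran}P$ is determined by its outgoing part, and that of $P\phi(0)$ is $\frac12(1+UZ)b$. So we need $1+UZ$ to be onto.

Its range is dense, because $\|Z^*U^*b\|<\|b\|$ for $b\neq0$. Moreover,
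\[
2\|\phi\|^2=\langle\phi(0),\alpha\phi(0)\rangle\leq2\|P\phi(0)\|\,\|\phi(0)\|,
\]
so \eqref{kreiss} with $\lambda=0$ implies $\|\phi(0)\|\leq C\|P\phi(0)\|$. Thus the range is also closed. The same argument, with ``in'' and ``out'' exchanged, applies to $\ker(\tau+\I)$.

Given $f\in\fh$, solve $(\tau\mp\I)\phi_0=f$ with the self-adjoint condition $(1-\Pi)\phi_0(0)=0$ in each partial wave. By \eqref{rad3} with $\delta=\frac12$, $\phi_0(0)\in\Kil$. Subtracting an element of $\ker(\tau\mp\I)$ with the same value of $P\phi(0)$ gives a solution in $D_P$. So $\tau$ is self-adjoint on $D_P$. Finally, a solution of \eqref{weakBC} differs from a literal solution by an element of $D(h)=D_P$.
\end{proof}

\begin{lemma}[Uniform bound and Green's formula]\label{lem:trace}
Let $P$ be reflecting and $v,v'\in\sG_P$. Suppose $\phi,\phi'\in D(\tau)$ satisfy $P\phi(0)=-\I\alpha v$ and $P\phi'(0)=-\I\alpha v'$. Then for every $v''\in\sG_P$ the sum $\langle v'',\phi(0)\rangle$ converges absolutely, and
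\begin{align}
|\langle v'',\phi(0)\rangle|&\leq C_{v''}\bigl(\|v\|+\|\phi\|_\lambda\bigr)\qquad(\lambda\in\RRR),\label{uniform}\\
[\phi,\phi']&=\langle\phi(0),v'\rangle-\langle v,\phi'(0)\rangle.\label{Green2}
\end{align}
Moreover, $\phi=0$ is possible only if $v=0$.
\end{lemma}

\begin{proof}
For elliptic $P$, this follows from Lemma~\ref{lem:elliptic}, \eqref{Green}, and $\alpha=P\alpha+\alpha P$.

For profiles in $H^{3/2}$, \eqref{uniform} follows from \eqref{trace32}. Furthermore, every $b\in H^{3/2}$ is a boundary value. Indeed, by \eqref{trace32} and the Riesz theorem, there is $k\in D(\tau)$ with $\I\langle f(0),\alpha b\rangle=\langle f,k\rangle+\langle\tau f,\tau k\rangle$ for all $f\in D(\tau)$. Testing with $C_c^\infty$ gives $\tau^2k=-k$. So the right-hand side is $[f,-\tau k]$, and $-\tau k$ has boundary value $b$.

Choose $\phi_0,\phi_0'\in D(\tau)$ with boundary values $-\I\alpha v,-\I\alpha v'$. Then $\phi-\phi_0$ and $\phi'-\phi_0'$ lie in $D(h)$, and $[\phi_0,\phi_0']=0$. Hence $[\phi,\phi']=[\phi,\phi_0']+[\phi_0,\phi']$, which is \eqref{Green2}. If $\phi=0$, testing \eqref{weakBC} with $f(0)=v$ gives $v=0$.

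For $P=P_\beta$, the problem splits into the parts $\kappa>0$ and $\kappa<0$. The second argument applies to the first part. On the other part, $P=1-\Pi$ is elliptic.
\end{proof}

\subsection{Consequences for the Resolvent and the Evolution}

By \eqref{uniform}, $\ell_j$ is continuous on $D(h)$. For $z=\lambda+\I y$ with $y\neq0$, define $\xi_j(z)\in\fh$ by $\langle\xi_j(z),f\rangle=\ell_j((h-\bar z)^{-1}f)$. Then $\xi_j(z)\in\ker(\tau-z)$, and $P\xi_j(z)(0)=\I\alpha g_j$ in the sense of \eqref{weakBC}. So we can define
\[
\Gamma_{jk}(z)=\ell_j(\xi_k(z)).
\]
The resolvent identity gives
\be\label{resid}
\xi_k(z)-\xi_k(z')=(z-z')(h-z)^{-1}\xi_k(z').
\ee
In particular, $\Gamma$ is holomorphic.

\begin{lemma}\label{lem:resolvent}
For $|y|\geq1$ and $f\in D(h)$,
\begin{gather}
\|\xi_j(z)\|^2\leq C/|y|,\qquad|\Gamma_{jk}(z)|\leq C,\qquad\overline{\Gamma_{kj}(\bar z)}=\Gamma_{jk}(z),\label{Gamma}\\
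\int_\RRR\E^{-2|t|}\,|\ell_j(\E^{-\I th}f)|^2\,\D t\leq C\|f\|^2.\label{smooth}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{resid}, $\|\xi_j(z)\|^2=\int|x-z|^{-2}\mu(\D x)$, where $\mu$ is $1+x^2$ times the spectral measure of $\xi_j(\I)$. By \eqref{uniform} with $v=0$, this integral is bounded on $|y|=1$. So the $\mu$-measures of unit intervals are uniformly bounded, which gives the first bound. Next, \eqref{uniform} with $\phi=\xi_k(z)$ gives $|\Gamma_{jk}(z)|\leq C|y|^{1/2}$. The Phragm\'en-Lindel\"of theorem for the half-planes $\pm y\geq1$ improves this to a constant. The symmetry is \eqref{Green2} for $\xi_j(\bar z)$ and $\xi_k(z)$.

Finally, the Fourier transform of $\E^{-|t|}\ell_j(\E^{-\I th}f)$ is $2\ell_j\bigl(((h-\lambda)^2+1)^{-1}f\bigr)$. Its modulus is at most $C\|(h-\lambda-\I)^{-1}f\|$, and $\int\|(h-\lambda-\I)^{-1}f\|^2\D\lambda=\pi\|f\|^2$. Plancherel's theorem gives \eqref{smooth}.
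\end{proof}

\section{Constructing the Hamiltonian: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first rewrite the IBC in weak form and estimate the annihilation term. We then treat the truncated Fock space, and finally the full one.

\subsection{Weak Form of the IBC}

Let $h_n$ be the self-adjoint sum of $n$ copies of $h$ on $\fh^{\otimes n}\otimes\sE$, with $h_0=0$. The algebraic tensor product $\sD_n$ of $n$ copies of $D(h)$ and $\sE$ is a core for $h_n$. Let $\ell_j^{(p)}$ denote $\ell_j$ applied to the $p$-th factor. By \eqref{Gamma}, $|\ell_j(f)|\leq C|y|^{-1/2}\|(h-z)f\|$ uniformly in $\Re z$. Diagonalizing $h$ in the other factors only shifts $\Re z$. Therefore
\be\label{ellp}
\|\ell_j^{(p)}F\|\leq C|y|^{-1/2}\|(h_n-z)F\|\qquad(|y|\geq1),
\ee
and $\ell_j^{(p)}$ extends to $D(h_n)$. For $\psi\in D(h_n)$ and $F\in\sT_{n-1}$, we have $\psi_F\in D(h)$ and $\ell_j(\psi_F)=\langle F,\ell_j^{(1)}\psi\rangle$, by approximation from $\sD_n$. So $a=\sqrt n\sum_jB_j^*\ell_j^{(1)}$ on $D(h_n)\cap\Hil^{(n)}$.

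The IBC concerns configurations with one particle at the singularity. The next lemma shows that no further condition is needed where several particles are there.

\begin{lemma}[No corner terms]\label{lem:weak}
A pair $(\psi,\chi)\in\Hil^{(n)}\times\Hil^{(n-1)}$ is an IBC pair if and only if there is $\psi'\in\Hil^{(n)}$ such that
\be\label{weak}
\langle F,\psi'\rangle=\langle h_nF,\psi\rangle+\frac1{\sqrt n}\sum_{p=1}^n\sum_j\varepsilon^{p-1}\langle\ell_j^{(p)}F,B_j\chi\rangle\qquad(F\in\sD_n).
\ee
In that case $\psi'=L\psi$.
\end{lemma}

\begin{proof}
For $F\in\sT_n$, \eqref{weak} says that $L\psi=\psi'$. For $F\in D_P\otimes\sT_{n-1}$, it is then the same as \eqref{IBCprecise}. This proves the ``if'' part.

Conversely, let $(\psi,\chi)$ be an IBC pair. Let $\Delta(F)$ be the difference of the two sides of \eqref{weak}, for $\psi'=L\psi$ and $F=f_1\otimes\dots\otimes f_n\otimes e$. It is graph-continuous in each $f_p\in D(h)$ and changes at most its sign under permutations. By the IBC, it vanishes if at most one factor lies outside $D_{\min}$.

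Let $k\geq2$, and suppose that $\Delta$ vanishes whenever fewer than $k$ factors lie outside $D_{\min}$. Take $f_1,\dots,f_k\in D_P$ and the other factors in $D_{\min}$. Let $F_\rho$ arise from $F$ by multiplying the first $k$ factors by $\zeta_\rho$. Then $\Delta(F)=\Delta(F_\rho)$. Since $\ell_j(\zeta_\rho f)=\ell_j(f)$, \eqref{cutest} shows that $F_\rho$ and all $\ell_j^{(p)}F_\rho$ tend to zero. It also gives $\|h_nF_\rho\|=\mathcal O(\rho^{(k-2)/2})=\mathcal O(1)$. As $h_nF_\rho$ is supported in $\{R_1\leq2\rho\}$, we have $\langle h_nF_\rho,\psi\rangle\to0$. So $\Delta(F)=0$. Since $D_P$ is a core for $h$, this completes the induction.
\end{proof}

\subsection{The Annihilation Term}

For $|y|\geq2$, set $K_k^{(p)}=(\ell_k^{(p)}(h_n-\bar z)^{-1})^*$ and
\be\label{Gdef}
G_z\chi=\frac1{\sqrt n}\sum_{p,k}\varepsilon^{p-1}K_k^{(p)}B_k\chi=\sqrt n\,S_\varepsilon\sum_kK_k^{(1)}B_k\chi\qquad(\chi\in\Hil^{(n-1)}).
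\ee
Then $G_{\bar z}^*=a(h_n-z)^{-1}$ on $\Hil^{(n)}$, and $\|G_z\|\leq C\sqrt{n/|y|}$ by \eqref{ellp}. The last term in \eqref{weak} equals $\langle(h_n-\bar z)F,G_z\chi\rangle$. Hence $(\psi,\chi)$ is an IBC pair if and only if $\psi+G_z\chi\in D(h_n)$, and then
\be\label{Lformula}
(L-z)\psi=(h_n-z)(\psi+G_z\chi).
\ee

\begin{lemma}\label{lem:T}
For $|y|\geq2$, Eq.~\eqref{adef} defines a bounded operator $T_z=aG_z$ on $\Hil^{(n-1)}$, with $\|T_z\|\leq Cn$ and $T_z^*=T_{\bar z}$.
\end{lemma}

\begin{proof}
Let $V_j(t)$ be $\ell_j\E^{-\I th}$ acting on the first factor. By \eqref{smooth} and expansion in a basis of the other factors, $\chi\mapsto\E^{-|t|}V_j(t)\chi$ extends to a bounded map into the square-integrable functions of $t$. Its norm does not depend on $n$. We claim that, for $F\in S_\varepsilon\sT_{n-1}$ and $\pm y\geq2$,
\be\label{Tformula}
\begin{split}
\langle F,aG_z\chi\rangle={}&\sum_{j,k}\langle B_jF,\Gamma_{jk}(z-h_{n-1})B_k\chi\rangle\\
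&+\I\varepsilon(n-1)\sum_{j,k}\int_0^{\pm\infty}\E^{\I tz}\bigl\langle V_k(-t)B_jF,\E^{-\I th_{n-2}}V_j(t)B_k\chi\bigr\rangle\,\D t.
\end{split}
\ee
Such $F$ suffice, because $\psi_F=\psi_{S_\varepsilon F}$ for $\psi\in\Hil^{(n)}$. The bound on $T_z$ then follows from \eqref{Gamma} and the Cauchy-Schwarz inequality. The identity $T_z^*=T_{\bar z}$ follows from \eqref{Gamma} for the first line, and from the substitution $t\to-t$, $j\leftrightarrow k$ for the second.

To prove \eqref{Tformula}, we compute $\ell_j((K_k^{(p)}\chi)_F)$ for each $p$. For $p=1$, the spectral theorem gives
\[
(K_k^{(1)}\chi)_F=\int\xi_k(z-x)\,\mu_{F,\chi}(\D x),
\]
where $\mu_{F,\chi}$ is the complex spectral measure of $h_{n-1}$. It has a finite first moment because $F\in D(h_{n-1})$. The function $x\mapsto\xi_k(z-x)-\xi_k(z)$ is continuous into $D(h)$, with graph norm $\mathcal O(1+|x|)$. So $\ell_j$ can be taken under the integral, which gives $\langle F,\Gamma_{jk}(z-h_{n-1})\chi\rangle$.

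For $p\geq2$, put $\psi=K_k^{(p)}\chi$. For $f\in D(h)$ we have $\ell_k^{(p)}(f\otimes F)=0$, and hence $\langle(h_n-\bar z)(f\otimes F),\psi\rangle=0$. This shows $\psi_F\in D(h)$. Let $1_b$ be the spectral projection of $h$ onto $[-b,b]$, and write $\ell_j1_b=\langle v_b,\cdot\,\rangle$ with $v_b\in D(h)$. Then
\[
\ell_j(\psi_F)=\lim_{b\to\infty}\langle v_b\otimes F,\psi\rangle=\lim_{b\to\infty}\bigl\langle\ell_k^{(p)}(h_n-\bar z)^{-1}(v_b\otimes F),\chi\bigr\rangle.
\]
Insert $(h_n-\bar z)^{-1}=-\I\int_0^{\pm\infty}\E^{\I t(h_n-\bar z)}\D t$, which converges in the graph norm on $v_b\otimes F$. By the (anti-)symmetry of $F$, the expression under the limit is
\[
\I\varepsilon^{p-2}\int_0^{\pm\infty}\E^{\I tz}\bigl\langle V_k(-t)F,\E^{-\I th_{n-2}}V_j(t)1_b\chi\bigr\rangle\,\D t,
\]
with $1_b$ acting on the first factor. By the boundedness noted at the start, the limit removes $1_b$. Summing over $p$ with the signs in \eqref{Gdef} gives \eqref{Tformula}.
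\end{proof}

For an IBC pair, the sums in \eqref{adef} converge absolutely by Lemma~\ref{lem:trace}. By \eqref{Lformula} and Lemma~\ref{lem:T},
\be\label{aformula}
a\psi=G_{\bar z}^*(L-z)\psi-T_z\chi.
\ee
This proves item 1. Taking $z=\I y$ gives the estimate on which the rest of the proof is based:
\be\label{key}
\|a\psi\|\leq C\Bigl(\sqrt{n/y}\,\|L\psi\|+\sqrt{ny}\,\|\psi\|+n\|\chi\|\Bigr)\qquad(y\geq2).
\ee

\subsection{Self-adjointness on the Truncated Fock Space}

Regard $G_z$ and $T_z$ as operators on $\Hil_{\leq N}$ that vanish on the top sector. Then $G_z$ is nilpotent, so $1+G_z$ has a bounded inverse. By \eqref{Lformula} and \eqref{aformula}, $D_{\leq N}=(1+G_z)^{-1}D(H^{\mathrm{free}})$, which is dense, and
\be
H_{\leq N}-z=(1+G_{\bar z}^*)(H^{\mathrm{free}}-z)(1+G_z)-T_z+E.
\ee
The outer factors are bounded with bounded inverses. So the adjoint of the right-hand side is the same expression with $\bar z$ in place of $z$. This proves item 3.

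\subsection{Self-adjointness on the Full Fock Space}\label{sec:full}

\emph{An a priori bound.} Choose $y$ in \eqref{key} to be a large fixed multiple of $n$. For $\Psi\in D$ this gives
\[
\|a\Psi^{(n)}\|\leq\tfrac14\|L\Psi^{(n)}\|+Cn\bigl(\|\Psi^{(n)}\|+\|\Psi^{(n-1)}\|\bigr).
\]
Put $x_n=\|a\Psi^{(n)}\|/n$ and eliminate $L\Psi^{(n)}$ by \eqref{Hact}. Then
\[
x_n\leq\tfrac12x_{n+1}+Cb_n,\qquad b_n=\|(H\Psi)^{(n)}\|+\|\Psi^{(n)}\|+\|\Psi^{(n-1)}\|.
\]
Since $x_n$ grows at most polynomially, iteration gives $x_n\leq C\sum_{k\geq0}2^{-k}b_{n+k}$. Therefore
\be\label{apriori}
\sum_{n\geq1}n^{-2}\|a\Psi^{(n)}\|^2\leq C\bigl(\|H\Psi\|^2+\|\Psi\|^2\bigr).
\ee
The same argument, with $x_{N+1}=0$, proves \eqref{apriori} for $H_{\leq N}$, with $C$ independent of $N$.

\emph{Symmetry.} Let $\Psi,\Phi\in D$. Their truncations $\Psi_{\leq N},\Phi_{\leq N}$ lie in $D_{\leq N}$. The symmetry of $H_{\leq N}$ gives
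\[
\sum_{n\leq N}\Bigl(\langle\Phi^{(n)},(H\Psi)^{(n)}\rangle-\langle(H\Phi)^{(n)},\Psi^{(n)}\rangle\Bigr)=J_N,
\]
where $J_N=\langle\Phi^{(N)},a\Psi^{(N+1)}\rangle-\langle a\Phi^{(N+1)},\Psi^{(N)}\rangle$. Thus $J_N$ converges to $\langle\Phi,H\Psi\rangle-\langle H\Phi,\Psi\rangle$. On the other hand, $\sum_N|J_N|/(N+1)<\infty$ by \eqref{apriori}. So the limit is zero.

\emph{Surjectivity.} Let $\Xi\in\Hil$ and $\Psi_N=(H_{\leq N}\mp\I)^{-1}\Xi_{\leq N}$. Both $\Psi_N$ and $H_{\leq N}\Psi_N$ have norm at most $\|\Xi\|$. Let $\Psi$ be the weak limit of a subsequence. For fixed $n$, the vectors $L\Psi_N^{(n)}$ are bounded by \eqref{apriori} and \eqref{Hact}. So \eqref{weak} passes to the limit: $(\Psi^{(n)},\Psi^{(n-1)})$ is an IBC pair, and $L\Psi_N^{(n)}\to L\Psi^{(n)}$ weakly. By \eqref{aformula}, also $a\Psi_N^{(n)}\to a\Psi^{(n)}$ weakly. Hence $(H\mp\I)\Psi=\Xi$ in every sector, and $\|a\Psi^{(n)}\|\leq Cn\|\Xi\|$. In particular $\Psi\in D$.

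So $H$ is symmetric and $H\mp\I$ are onto. The domain is dense: if $(H+\I)\Psi$ is orthogonal to $D$, then $0=\Im\langle\Psi,(H+\I)\Psi\rangle=\|\Psi\|^2$. This proves item 2.

\emph{Convergence.} Every weak limit point above equals $(H\mp\I)^{-1}\Xi$, so the whole sequence converges weakly. Also
\[
\|\Psi_N\|^2=\mp\Im\langle\Psi_N,\Xi\rangle\longrightarrow\mp\Im\langle\Psi,\Xi\rangle=\|\Psi\|^2.
\]
So the resolvents converge strongly. This implies strong convergence of the unitary groups \cite[Theorem~VIII.21]{RS1}, which is item 4.

\emph{Particle creation.} If $\Hil_{\leq n}$ were invariant, $D\cap\Hil_{\leq n}$ would be dense in it. For $\Psi$ in this set, $(0,\Psi^{(n)})$ is an IBC pair. By the last assertion of Lemma~\ref{lem:trace}, $\sum_jg_j\langle F,B_j\Psi^{(n)}\rangle=0$ for all $F\in\sT_n$. By density, $g=0$. This proves item 5 and completes the proof of Theorem~\ref{thm:main}.\qed

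\section{Locality, Cut-off, and Sharpness: The Remaining Proofs}\label{sec:further}

\subsection{Locality: Proof of Theorem~\ref{thm:local}}

Let $b(f)=\varepsilon^{\cN}c(f)$. On $\Hil^{(n)}$, this is $\sqrt n$ times the contraction of the \emph{last} variable with $f$.

\begin{lemma}\label{lem:comm}
If $N\geq2$, $f\in D(h)$, and $\Psi\in D_{\leq N}$, then $b(f)\Psi\in D_{\leq N-1}$ and
\[
H_{\leq N-1}b(f)\Psi=b(f)H_{\leq N}\Psi-b(hf)\Psi-\varepsilon^{\cN}\sum_j\overline{\ell_j(f)}\,B_j\Psi_{\leq N-1}.
\]
\end{lemma}

\begin{proof}
Use \eqref{weak} with test functions whose last one-particle factor is $f$. By Lemma~\ref{lem:weak}, $(b(f)\Psi^{(n)},b(f)\Psi^{(n-1)})$ is an IBC pair for $2\leq n\leq N$. For $1\leq n\leq N$, the same identity gives
\be\label{Lb}
Lb(f)\Psi^{(n)}=b(f)L\Psi^{(n)}-b(hf)\Psi^{(n)}-\varepsilon^{n-1}\sum_j\overline{\ell_j(f)}\,B_j\Psi^{(n-1)}.
\ee
It remains to show that $\Delta(f):=ab(f)\Psi^{(n)}-b(f)a\Psi^{(n)}$ vanishes for $2\leq n\leq N$. For $f\in C_c^\infty$, this is immediate from \eqref{adef}. By \eqref{key} and \eqref{Lb}, $\Delta$ is graph-continuous, so it vanishes on $D_{\min}$. For $f\in D_P$ we thus have $\Delta(f)=\Delta(\zeta_\rho f)$. By \eqref{cutest} and the shrinking supports,
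\[
\|b(\zeta_\rho f)\Psi^{(n)}\|=o(\rho^{1/2}),\qquad\|b(h\zeta_\rho f)\Psi^{(n)}\|=o(\rho^{-1/2}).
\]
Now \eqref{Lb} and \eqref{key} with $y=1/\rho$ give $\Delta(\zeta_\rho f)\to0$. So $\Delta$ vanishes on the core $D_P$, and hence on $D(h)$.
\end{proof}

Let $f_t=\E^{-\I th}f$ and $\Psi_t=\E^{-\I tH_{\leq N}}\Psi$. Differentiating in $t$ and using Lemma~\ref{lem:comm} gives
\be\label{duhamel}
\E^{\I tH_{\leq N-1}}b(f_t)\Psi_t=b(f)\Psi-\I\sum_j\int_0^t\overline{\ell_j(f_s)}\,\Xi_j(s)\,\D s,
\ee
where $\Xi_j(s)=\E^{\I sH_{\leq N-1}}\varepsilon^{\cN}B_j(\Psi_s)_{\leq N-1}$. By continuity, this holds for all $\Psi\in\Hil_{\leq N}$.

\emph{Item 2.} Let $f$ run through an orthonormal basis contained in $D(h)$, and take the $\ell^2$-norm of \eqref{duhamel} over this basis. The left-hand side gives $\|\cN^{1/2}\Psi_t\|$, and the first term on the right gives $\|\cN^{1/2}\Psi\|$. Applying \eqref{smooth} on unit intervals shows that $f\mapsto(\ell_j(f_s))_s$ has norm at most $C\sqrt{1+|t|}$ as a map into $L^2(0,t)$. The integral term is the adjoint of this map, tensored with the identity, applied to $\Xi_j$. Since $\|\Xi_j\|_{L^2(0,t)}\leq C\sqrt{|t|}\,\|\Psi\|$, we obtain \eqref{number} for $H_{\leq N}$, uniformly in $N$. Theorem~\ref{thm:main}(4) and Fatou's lemma give it for $H$.

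\emph{Item 1.} Let $f\in C_c^\infty$ and $|t|<\operatorname{dist}(\operatorname{supp}f,o)$. The Dirac equation has propagation speed $1$ in the optical metric \cite{Chernoff}. So for $|s|\leq|t|$ it has a solution in $C_c^\infty$, supported within distance $|s|$ of $\operatorname{supp}f$. This solution lies in $D(h)$, so it equals $f_s$. In particular $\ell_j(f_s)=0$, and the integral in \eqref{duhamel} vanishes.

Let $N\to\infty$ for a finite-particle vector $\Psi$. Such vectors form a core for $b(f)$, and $b(f_t)$ is closed. So $\E^{-\I tH}b(f)\E^{\I tH}\subset b(f_t)$. Running the same solution backwards gives the opposite inclusion. Thus
\be\label{freefield}
\E^{-\I tH}b(f)\E^{\I tH}=b(f_t).
\ee
For bosons $b=c$. For fermions, the even polynomials in $b,b^*$ are the same as those in $c,c^*$. By approximation with smooth $f$, \eqref{freefield} therefore implies
\[
\E^{\I tH}\fA(O)\E^{-\I tH}\subset\fA(O^{|t|})\qquad\text{for }|t|<\operatorname{dist}(O,o),
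\]
where $O^{|t|}$ is the closed $|t|$-neighborhood of $O$.

Now let $|t|<\operatorname{dist}(O_1,O_2)$. This distance is at most $\operatorname{dist}(O_1,o)+\operatorname{dist}(O_2,o)$. So we can write $t=t_1+t_2$ with $|t|=|t_1|+|t_2|$, where for each $k$ either $t_k=0$ or $|t_k|<\operatorname{dist}(O_k,o)$. The operators $\E^{\I t_1H}X_1\E^{-\I t_1H}$ and $\E^{-\I t_2H}X_2\E^{\I t_2H}$ belong to the algebras of the disjoint sets $O_1^{|t_1|}$ and $O_2^{|t_2|}$. So they commute, and conjugating by $\E^{\I t_2H}$ gives the claim.\qed

\subsection{Removal of the Cut-off: Proof of Theorem~\ref{thm:cutoff}}

\emph{High-energy limit of $\Gamma$.} We first show that
\be\label{Gammalimit}
\Gamma_{jk}(\pm\I\Lambda)\longrightarrow\pm\I\langle g_j,g_k\rangle\qquad(\Lambda\to\infty).
\ee
By \eqref{Gamma}, it suffices to treat the upper sign. Let $\phi=\xi_k(\I\Lambda)$, so that $\Lambda\|\phi\|^2\leq C$. By \eqref{trace32}, $\phi(0)$ is bounded in $H^{-3/2}$ uniformly in $\Lambda\geq1$. For elliptic $P$, it is also bounded in $\Kil$. Indeed, $P\phi(0)$ is fixed, and \eqref{Gamma} holds for every $g_j\in\ker P$, so the uniform boundedness principle applies. For $P_\beta$, the same holds on the part $\kappa<0$.

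In a fixed partial wave, \eqref{gronwall} bounds $|\phi_\nu|$ on $[0,R_*]$ uniformly in $\Lambda$. The equation $\tau\phi=\I\Lambda\phi$ then gives $|\phi_{\nu,\rin}'-\Lambda\phi_{\nu,\rin}|\leq C_\kappa R^{-2/3}$, and so
\[
|\phi_{\nu,\rin}(0)|\leq C_\kappa\Bigl(\E^{-\Lambda R_*}+\int_0^{R_*}\E^{-\Lambda R}R^{-2/3}\,\D R\Bigr)\longrightarrow0.
\]
Together with the bounds on $\phi(0)$, this shows $\langle g_j,\phi_\rin(0)\rangle\to0$. The boundary condition gives $\langle\alpha g_j,\phi(0)\rangle=\I\langle g_j,g_k\rangle$. (For profiles in $H^{3/2}$, test \eqref{weakBC} with $f(0)=g_j$.) Since $\phi(0)=\alpha\phi(0)+2\phi_\rin(0)$, \eqref{Gammalimit} follows.

\emph{Uniform bounds.} Replace $\ell_j$ by $\ell_j\Theta_\Lambda$, and denote the resulting objects by $a_\Lambda$, $G_z^\Lambda$, $T_z^\Lambda$, and $\Gamma^\Lambda$. We have $\Gamma^\Lambda_{jk}(z)=\Lambda^2\langle\xi_j(\I\Lambda),(h-z)^{-1}\xi_k(\I\Lambda)\rangle$. By \eqref{resid}, this is $\Lambda^2$ times a second divided difference:
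\[
\Gamma^\Lambda(z)=\frac{\Lambda^2}{z^2+\Lambda^2}\Bigl(\Gamma(z)-\frac{\Gamma(\I\Lambda)+\Gamma(-\I\Lambda)}2-z\,\frac{\Gamma(\I\Lambda)-\Gamma(-\I\Lambda)}{2\I\Lambda}\Bigr).
\]
By \eqref{Gamma}, the right-hand side is bounded on $|y|=1$, uniformly in $\Lambda\geq2$. Since each $\Gamma^\Lambda$ is bounded and holomorphic on $|y|\geq1$, the same bound holds there. By \eqref{Gammalimit}, $\Gamma^\Lambda\to\Gamma$ pointwise.

Formula \eqref{Tformula} holds for $T_z^\Lambda$ with $\Gamma^\Lambda$ and $V_j(t)\Theta_\Lambda$. The operator $G_z^\Lambda$ arises from the last expression in \eqref{Gdef} by applying $\Theta_\Lambda$ to the first variable before symmetrizing. Since $\|\Theta_\Lambda\|\leq1$ and $\Theta_\Lambda\to1$ strongly, $G_z^\Lambda$ and $T_z^\Lambda$ obey the earlier bounds uniformly in $\Lambda$. They converge strongly to $G_z$ and $T_z$ in each sector.

\emph{The limit.} The adjoint of $H^\Lambda$ acts sector by sector, on vectors with $\Psi^{(n)}\in D(h_n)$. It is symmetric by the flux argument of Section~\ref{sec:full}, because $\|a_\Lambda\Psi^{(n)}\|\leq C_\Lambda\sqrt n\,\|\Psi^{(n)}\|$. So $H^\Lambda$ is self-adjoint.

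For $\Psi\in D(H^\Lambda)$, let $h_n\Psi^{(n)}+a_\Lambda^*\Psi^{(n-1)}$ play the role of $L\Psi^{(n)}$. Then the cut-off versions of \eqref{Hact}, \eqref{weak}, and \eqref{aformula} hold identically. Hence \eqref{key} and \eqref{apriori} hold uniformly in $\Lambda$. We can now repeat the surjectivity and convergence steps of Section~\ref{sec:full} with $(H^\Lambda\mp\I)^{-1}\Xi$ in place of $\Psi_N$. Weak limits pass through \eqref{weak} because $\ell_j\Theta_\Lambda f\to\ell_jf$ for $f\in D(h)$. They pass through \eqref{aformula} because the adjoints $G_{\bar z}^\Lambda$ and $T_{\bar z}^\Lambda$ of the operators there converge strongly. This gives strong resolvent convergence $H^\Lambda\to H$.\qed

\subsection{Sharpness: Proof of Proposition~\ref{prop:sharp}}

The condition $P_\beta$ admits approximate eigenfunctions concentrated at the singularity. An analogous loss of regularity is known for the zigzag condition at a regular boundary \cite{Sch95}.

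Write $W=\operatorname{diag}(W_+,W_-)$, $\eta=\int_0^Ru$, and $\zeta_*=\zeta_{R_*}$. In a partial wave $\nu$ with $\kappa>0$, define $e_\nu=(e_+,e_-)$ by
\[
e_+=\zeta_*\E^{-\kappa\eta},\qquad e_-=-\E^{\kappa\eta}\int_R^\infty(W_+-\lambda_\kappa)e_+^2\,\D R',\qquad\lambda_\kappa=\frac{\int_0^\infty W_+e_+^2\,\D R}{\int_0^\infty e_+^2\,\D R}.
\]
Then $e_\nu(0)=(1,0)$, and
\[
(\tau-\lambda_\kappa)e_\nu=\Bigl((\zeta_*-\zeta_*^2)(W_+-\lambda_\kappa)\E^{-\kappa\eta},\ \ \zeta_*'\E^{-\kappa\eta}+(W_--\lambda_\kappa)e_-\Bigr).
\]
By \eqref{coeff}, $\D R\asymp\eta^2\,\D\eta$ and $|W|\leq C/\eta$ on the support. So $\|e_+\|^2\asymp\kappa^{-3}$, $|\lambda_\kappa|\leq C\kappa$, and
\[
|e_-|\leq C\E^{\kappa\eta}\int_\eta^\infty(s+\kappa s^2)\E^{-2\kappa s}\,\D s\leq C\kappa^{-2}\E^{-\kappa\eta/2}.
\]
The last bound gives $\|(W_--\lambda_\kappa)e_-\|\leq C\kappa^{-5/2}$. The terms supported in $[R_*,2R_*]$ are exponentially small. Hence $e_\nu\in D_P$ and
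\be\label{quasi}
\|e_\nu\|+\|(h-\lambda_\kappa)e_\nu\|\leq C\kappa^{-3/2}.
\ee

\emph{Item 1.} For every $\psi\in D(h_2)\cap\Hil^{(2)}$, the pair $(\psi,0)$ is an IBC pair. Suppose that $a\psi\in\fh$ for all such $\psi$. The functionals \eqref{adef} are graph-continuous by the Banach-Steinhaus theorem. So the closed graph theorem gives $\|a\psi\|\leq C(\|\psi\|+\|h_2\psi\|)$.

Fix a nonzero scalar $\varphi\in C_c^\infty(0,\infty)$. In a partial wave with $\kappa=-1$, let $f_\lambda=\varphi(R)\E^{\I\lambda R}(1,\I)$. Then $\|f_\lambda\|$ is constant, $\|(h-\lambda)f_\lambda\|\leq C$, and $f_\lambda(0)=0$. For $\psi=S_\varepsilon(e_\nu\otimes f_{-\lambda_\kappa})$, \eqref{quasi} gives $\|\psi\|+\|h_2\psi\|\leq C\kappa^{-3/2}$, while $\|a\psi\|$ is a fixed positive multiple of $|g_\nu|$. So $|g_\nu|\leq C\kappa^{-3/2}$.

For each $k\geq1$ choose one label $\nu_k$ with $\kappa=2^k$. The profile $\sum_kk\,2^{-3k/2}\Phi_{\nu_k}^+$ violates this bound and lies in $H^s$ for every $s<3/2$.

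\emph{Item 2.} If $qQ+m|Q|=0$, then $W_+$ is bounded near $0$, so $|\lambda_\kappa|\leq C$. Let $(\phi,\Psi^{(0)})$ be an IBC pair. Testing \eqref{weakBC} with $e_\nu$ and using \eqref{quasi} gives
\[
\kappa^{3/2}|g_\nu|\,|\Psi^{(0)}|\leq C\bigl(\|\phi_\nu\|+\|\tau\phi_\nu\|\bigr)\qquad(\kappa>0).
\]
The right-hand side is square-summable. So either $g_>\in H^{3/2}$ or $\Psi^{(0)}=0$. For $g\notin\sG_P$, the vectors satisfying the IBC are therefore not dense.

\emph{Item 3.} The graph norm of $e_\nu$ is at most $C\kappa^{-1/2}$. So $\phi=\sum_ke_{\nu_k}$ lies in $D(h)$, and its boundary value has infinitely many coefficients equal to $1$.\qed

\section{Conclusions}\label{sec:concl}

An IBC at the Reissner-Nordstr\"om singularity defines a unitary and local evolution for an unlimited number of Dirac particles. This evolution is the limit both of the truncated models and of the models with a UV cut-off.

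Several questions remain open. As in \cite{HPT}, we have kept the states of negative energy, and we have not treated the Dirac sea representation. We have not constructed the Bohm-Bell process on the full configuration space. For $P_\beta$ with $qQ+m|Q|\neq0$, our class of profiles is optimal only on the Sobolev scale, and a weaker notion of IBC Hamiltonian might allow more. Profiles that are distributions on the sphere are not covered. Finally, for $|Q|\leq M$ our results concern only the static region next to the singularity.

\end{document}
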